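# A short proof of the multilinear local Tb theorem for square functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the local $Tb$ theorem of Grau de la Herrán, Hart and Oliveira. One comparison between the operator and dyadic averages is used twice at the same points: first for the test functions, then for arbitrary functions. A single good-$\lambda$ inequality finishes the proof for all exponents at once. No $T1$ theorem, Carleson measure, BMO estimate, interpolation theorem or Fourier transform is used.

## 1. Introduction

### The theorem

We use the norm $|x|=\max_j|x_j|$ on $\mathbb R^n$. A cube $Q$ has side length $\ell(Q)$, and $\langle f\rangle_Q$ is the average of $f$ over $Q$. Let $M$ be the uncentred Hardy–Littlewood maximal operator over cubes.

In a tuple $\vec f=(f_1,\dots,f_m)$, each $f_i$ is assumed to lie in $L^{r_i}(\mathbb R^n)$ for some $1\le r_i\le\infty$. We put
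$$\mathbf M\vec f=Mf_1\cdots Mf_m .$$

Let $\theta_t(x,y_1,\dots,y_m)$, $t>0$, be a jointly measurable complex kernel. Write $\Delta_h\theta_t$ for its increment when any one of the variables $x,y_1,\dots,y_m$ is translated by $h\in\mathbb R^n$. Assume that, for some $N>n$ and $0<\gamma\le1$,
$$|\theta_t(x,\vec y)|\le C_0\,t^{-mn}\prod_{i=1}^m\Big(1+\frac{|x-y_i|}{t}\Big)^{-N},\qquad |\Delta_h\theta_t(x,\vec y)|\le C_0\,t^{-mn}\Big(\frac{|h|}{t}\Big)^{\gamma}.\tag{1}$$
Define
$$\Theta_t\vec f(x)=\int_{\mathbb R^{mn}}\theta_t(x,\vec y)\prod_{i=1}^m f_i(y_i)\,d\vec y,\qquad S\vec f(x)=\Big(\int_0^\infty|\Theta_t\vec f(x)|^2\,\frac{dt}t\Big)^{1/2}.$$
For a function $t\mapsto u_t$ and a cube $Q$, write
$$\|u_t\|_Q=\Big(\int_0^{\ell(Q)}|u_t|^2\,\frac{dt}t\Big)^{1/2}.$$
This is a norm in the variable $t$ only.

**Theorem.** *Assume (1). Let $1<q,q_1,\dots,q_m<\infty$ with $1/q=\sum_i1/q_i$, and let $B\ge1$. Suppose that for every dyadic cube $Q$ there is a tuple $\vec b_Q=(b_Q^1,\dots,b_Q^m)$ such that, with $\beta_Q=\prod_i b_Q^i$,*

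- **(H1)** $\int_{\mathbb R^n}|b_Q^i|^{q_i}\le B|Q|$ *for each $i$;*
- **(H2)** $|\langle\beta_Q\rangle_Q|\ge1/B$;
- **(H3)** $|\langle\beta_Q\rangle_R|\le B\prod_i|\langle b_Q^i\rangle_R|$ *for every dyadic $R\subseteq Q$;*
- **(H4)** $\int_Q\|\Theta_t\vec b_Q(x)\|_Q^q\,dx\le B|Q|$.

*Then, for every $0<p<\infty$,*
$$\|S\vec f\|_{L^p}\le C\,\|\mathbf M\vec f\|_{L^p}.\tag{2}$$
*Consequently, whenever $1<p_i\le\infty$ and $1/p=\sum_i1/p_i>0$,*
$$\|S\vec f\|_{L^p}\le C\prod_{i=1}^m\|f_i\|_{L^{p_i}}.\tag{3}$$
*The constants depend only on $n,m,N,\gamma,C_0,B$ and the exponents $p,p_i,q_i$.*

Grau de la Herrán, Hart and Oliveira [GHO, Theorem 1.1 and Section 4] proved (3) for $2\le p<\infty$ and $1<p_i<\infty$. We use the hypotheses as restated in [HO]. The Hölder conditions in the 2012 preprint of [GHO] carry an additional decay factor, so they imply those in (1).

### Earlier proofs

For $m=1$, the $T1$ and $Tb$ theorems for square functions are due to Christ and Journé [CJ] and to Semmes [Se]. Local $Tb$ theorems originate with Christ [Ch]. The linear square function version with $L^q$ testing is due to Hofmann [Ho].

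The only previous proof of the multilinear theorem known to us is that of [GHO], which follows [Ho]. It has four stages.

1. A stopping time bounds $\|\Theta_t(1,\dots,1)(x)\|_Q$ on a fixed proportion of $Q$. This stage imports a multilinear $T1$ theorem in $L^q$, from work of Hart, of Grafakos, Liu, Maldonado and Yang, and of Grafakos and Oliveira. It also imports a square function estimate of Duoandikoetxea and Rubio de Francia [DR].
2. A John–Nirenberg type argument with a Whitney decomposition turns that bound into a Carleson measure estimate.
3. Carleson's embedding theorem and a second use of the $T1$ theorem give $p=2$.
4. A BMO endpoint estimate, multilinear interpolation and the Fefferman–Stein sharp function inequality give $p>2$.

Martikainen, Mourgoglou and Vuorinen [MMV] found another route in the linear case, valid also for non-doubling measures. They combine a good-$\lambda$ argument with a "big pieces" $Tb$ theorem, whose proof uses suppressed operators and random dyadic grids. Cao and Xue [CX] prove a multilinear big pieces theorem of $T1$ type, also using random grids.

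Weighted bounds are known in the linear case under local $T1$ testing [Br]. In the multilinear case, Chaffee, Hart and Oliveira [CHO] obtain weighted bounds for all $p>1/m$ under a strong Carleson condition, without regularity in $x$.

### What is new

The contribution is the proof. Stage 1 passes from $\Theta_t\vec b_Q$ to $\Theta_t(1,\dots,1)$ by a comparison with dyadic averages. We use the same comparison again, in the opposite direction and at the same points, to pass from $\Theta_t(1,\dots,1)$ to $\Theta_t\vec f$. This gives
$$\|\Theta_t\vec f(x)\|_Q\le C\,\mathbf M\vec f(x)\quad\text{on a fixed proportion of every dyadic cube }Q.$$
One short good-$\lambda$ argument then replaces stages 2, 3 and 4.

The comparison is needed only outside a set of small measure. In that form it follows from one linear weak type estimate, which we prove directly. So the theorems imported in stage 1 are also unnecessary. The results we use without proof are the maximal theorem, the Calderón–Zygmund decomposition, and the orthogonal expansion of an $L^2$ function into dyadic martingale differences.

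Inequality (2), the range $1/m<p<2$ in (3), and the weak endpoint bound in Section 6 are by-products that go beyond the theorem of [GHO].

The individual devices have known sources. Comparing an operator with its value on constants times an average is the idea of Coifman and Meyer [CM]. Our auxiliary operator $G$ is a dyadic relative of Wilson's intrinsic square function [W]. The stopping time is that of [Ch, Ho, GHO]. Good-$\lambda$ inequalities go back to Burkholder and Gundy [BG], and their use to finish a local $Tb$ argument appears in [MMV].

## 2. Notation

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the parameters listed in the theorem. Fix $0<\delta\le1/2$ so small that $N(1-\delta/\gamma)\ge n+2\delta$, and put
$$w_t(z)=t^{-n}(1+|z|/t)^{-n-2\delta},\qquad v_t(z)=(1+|z|/t)^{\delta}\,w_t(z).$$
Clearly $w_t\le v_t$. Summing over dyadic annuli gives
$$\|v_t\|_1\lesssim1,\qquad v_t*|f|\lesssim Mf.\tag{4}$$

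A translation by $|h|\le2t$ changes $1+|z|/t$ by at most a factor of $3$. For such $h$, the increment $\Delta_h\theta_t$ therefore satisfies both bounds in (1), up to a constant. Their geometric mean, with weights $1-\delta/\gamma$ and $\delta/\gamma$, gives the second of the estimates
$$|\theta_t(x,\vec y)|\lesssim\prod_iw_t(x-y_i),\qquad|\Delta_h\theta_t(x,\vec y)|\lesssim\Big(\frac{|h|}t\Big)^\delta\prod_iw_t(x-y_i)\quad(|h|\le2t).\tag{5}$$

Let $E_kf(x)$ be the average of $f$ over the dyadic cube of side $2^k$ containing $x$. Set
$$a_t(x)=\Theta_t(1,\dots,1)(x),\qquad A_t\vec f(x)=\prod_iE_kf_i(x)\quad\text{for }2^{k-1}<t\le2^k.$$
Note that $|A_t\vec f|\le\mathbf M\vec f$.

## 3. Comparison with dyadic averages

This section uses only the kernel bounds.

**Lemma 1.** *Let $Q$ be a dyadic cube and $0<\varepsilon<1$. For every $\vec f$,*
$$\|\Theta_t\vec f(x)-a_t(x)A_t\vec f(x)\|_Q\lesssim\varepsilon^{-1}\,\mathbf M\vec f(x)$$
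*for all $x\in Q$ outside a set of measure at most $\varepsilon|Q|$.*

**Proof.** *Step 1: reduction to one function.* For a dyadic cube $R$ with side $2^k$ and centre $c_R$, let $\mathcal F_R$ be the set of functions $\phi$ such that
$$|\phi(y)|\le w_{2^k}(y-c_R),\qquad|\phi(y+h)-\phi(y)|\le(2^{-k}|h|)^\delta\,w_{2^k}(y-c_R)$$
for all $y$ and all $|h|\le2^k$. For $x\in R$ define
$$\alpha_kf(x)=\sup_{\phi\in\mathcal F_R}\Big|\int\phi(y)\big(f(y)-\langle f\rangle_R\big)\,dy\Big|.$$
Thus $\alpha_kf$ is constant on each such $R$. Put
$$Gf=\Big(\sum_{k\in\mathbb Z}(\alpha_kf)^2\Big)^{1/2},\qquad G_Qf=\Big(\sum_{2^k\le\ell(Q)}(\alpha_kf)^2\Big)^{1/2}.$$
Each $\alpha_kf(x)$ is a supremum of moduli of linear functionals that are continuous on $L^1$ and on $L^2$. Hence these operators are subadditive, also along series converging in $L^1$ or $L^2$.

Fix $x\in R$ and $2^{k-1}<t\le2^k$. With $c_i=\langle f_i\rangle_R$, integrate the identity
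$$\prod_if_i(y_i)-\prod_ic_i=\sum_i\big(f_i(y_i)-c_i\big)\prod_{j<i}c_j\prod_{j>i}f_j(y_j)$$
against $\theta_t(x,\vec y)$. In the $i$th term, integrate first in $y_i$. By (5), the kernel as a function of $y_i$ is $C\prod_{j\ne i}w_t(x-y_j)$ times a member of $\mathcal F_R$. Using (4) for the other variables, we get
$$|\Theta_t\vec f(x)-a_t(x)A_t\vec f(x)|\lesssim\sum_i\alpha_kf_i(x)\prod_{j\ne i}Mf_j(x).$$
The left side in the lemma is therefore at most $C\sum_iG_Qf_i(x)\prod_{j\ne i}Mf_j(x)$. After replacing $\varepsilon$ by $\varepsilon/m$, it suffices to prove for a single function $f$ that
$$G_Qf\lesssim\varepsilon^{-1}Mf\quad\text{on $Q$, outside a set of measure at most }\varepsilon|Q|.\tag{6}$$

We will use three pointwise bounds:
$$\alpha_kf(x)\lesssim\int w_{2^k}(h)\,|f(x-h)-E_kf(x)|\,dh;\tag{7}$$
$$\alpha_kf(x)\lesssim2^{(j-k)\delta}\,v_{2^k}*|f|(x)\quad\text{if }j\le k\text{ and }E_jf\equiv0;\tag{8}$$
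$$\alpha_kf(x)\lesssim2^{(k-j)\delta}\,v_{2^k}*|f|(x)\quad\text{if }j\ge k\text{ and }f(y)=0\text{ for }|y-x|<2^j.\tag{9}$$
The size condition on $\phi$ gives (7). For (8), note that $\langle f\rangle_R=0$, that $\int\phi f=\int(\phi-E_j\phi)f$, and that $|\phi-E_j\phi|\le2^{(j-k)\delta}w_{2^k}(\cdot-c_R)$. Finally, (9) follows from (7), because $E_kf(x)=0$ and $w_{2^k}(h)\le2^{(k-j)\delta}v_{2^k}(h)$ for $|h|\ge2^j$.

*Step 2: $G$ is bounded on $L^2$.* Expand $f\in L^2$ as the orthogonal sum of the functions $d_j=E_{j-1}f-E_jf$. We claim that
$$\|\alpha_kd_j\|_2\lesssim2^{-|j-k|\delta}\|d_j\|_2.\tag{10}$$
For $j\le k$ this follows from (8) and (4).

For $j>k$ we have $E_kd_j=d_j$. Write $d_j=\sum_Ps_P1_P$, summing over the dyadic cubes of side $2^{j-1}$. The symmetric differences $P\triangle(P+h)$ cover each point at most twice, and each has measure $\lesssim\min(1,2^{-j}|h|)\,|P|$. Since $\delta\le1/2$, it follows that
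$$\|d_j(\cdot-h)-d_j\|_2\lesssim(2^{-j}|h|)^\delta\|d_j\|_2.$$
Now (10) follows from (7), Minkowski's inequality and the bound $\int w_{2^k}(h)|h|^\delta\,dh\lesssim2^{k\delta}$.

By (10) and Young's inequality on $\mathbb Z$,
$$\|Gf\|_2^2\lesssim\sum_k\Big(\sum_j2^{-|j-k|\delta}\|d_j\|_2\Big)^2\lesssim\sum_j\|d_j\|_2^2=\|f\|_2^2.$$

*Step 3: $G$ is of weak type $(1,1)$.* Let $f=g+\sum_Pu_P$ be the Calderón–Zygmund decomposition of $f\in L^1$ at height $\lambda$. The cubes $P$ are dyadic and disjoint, each $u_P$ vanishes off $P$ and has integral zero, and
$$\|g\|_2^2\lesssim\lambda\|f\|_1,\qquad\sum_P|P|\le\|f\|_1/\lambda,\qquad\sum_P\|u_P\|_1\le2\|f\|_1.$$
If $\ell(P)=2^j$, then (8) and (9) give $\alpha_ku_P\lesssim2^{-|j-k|\delta}v_{2^k}*|u_P|$ outside $3P$, for every $k$. Since $G\le\sum_k\alpha_k$, we obtain $\int_{(3P)^c}Gu_P\lesssim\|u_P\|_1$. Hence
$$|\{Gf>\lambda\}|\le\sum_P|3P|+\frac4{\lambda^2}\|Gg\|_2^2+\frac2\lambda\sum_P\int_{(3P)^c}Gu_P\lesssim\frac{\|f\|_1}\lambda.$$

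*Step 4: proof of (6).* By Step 3, outside a set of measure at most $\varepsilon|Q|$ we have
$$G(f1_{3Q})\lesssim\varepsilon^{-1}\langle|f|\rangle_{3Q},$$
and $\langle|f|\rangle_{3Q}\le Mf$ on $Q$. By (9) with $2^j=\ell(Q)$, together with (4), we have $G_Q(f1_{(3Q)^c})\lesssim Mf$ everywhere on $Q$. Adding the two bounds gives (6). ∎

## 4. Using the comparison twice

**Lemma 2.** *Under the hypotheses of the theorem there is $\eta=\eta(B,q)\in(0,1)$ such that, for every dyadic cube $Q$ and every $\vec f$,*
$$\|\Theta_t\vec f(x)\|_Q\lesssim\mathbf M\vec f(x)$$
*on a subset of $Q$ of measure at least $\eta|Q|$.*

**Proof.** Write $\vec b=\vec b_Q$ and $\beta=\beta_Q$. By (H1), Hölder's inequality and the maximal theorem,
$$\|\beta\|_q^q\le B|Q|,\qquad\|\mathbf M\vec b\|_q^q\lesssim|Q|.\tag{11}$$
Remove from $Q$ the maximal dyadic subcubes $R$ with $|\langle\beta\rangle_R|<1/(2B)$, and call the remaining set $F$. The removed cubes are disjoint, so (H2) and (11) give
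$$\frac{|Q|}B\le\Big|\int_Q\beta\Big|\le\frac{|Q|}{2B}+(B|Q|)^{1/q}|F|^{1/q'},$$
where $q'=q/(q-1)$. Thus $|F|\ge5\eta|Q|$, with $5\eta=(2B^{1+1/q})^{-q'}$.

Every dyadic $R\subseteq Q$ that meets $F$ satisfies $|\langle\beta\rangle_R|\ge1/(2B)$. By (H3),
$$|A_t\vec b(x)|\ge\frac1{2B^2}\qquad(x\in F,\ 0<t\le\ell(Q)).\tag{12}$$

Now discard from $F$ four sets, each of measure at most $\eta|Q|$:

- the two exceptional sets of Lemma 1, for $\vec b$ and for $\vec f$, with $\varepsilon=\eta$;
- the sets $\{x\in Q:\|\Theta_t\vec b(x)\|_Q>\Lambda\}$ and $\{\mathbf M\vec b>\Lambda\}$.

By (H4), (11) and Chebyshev's inequality, the last two sets are small enough for some $\Lambda\lesssim1$.

What remains has measure at least $\eta|Q|$. At each remaining point $x$, (12) and Lemma 1 for $\vec b$ give
$$\|a_t(x)\|_Q\lesssim\|a_t(x)A_t\vec b(x)\|_Q\lesssim\|\Theta_t\vec b(x)\|_Q+\mathbf M\vec b(x)\lesssim1.$$
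At the same point, Lemma 1 for $\vec f$ and the bound $|A_t\vec f|\le\mathbf M\vec f$ give
$$\|\Theta_t\vec f(x)\|_Q\lesssim\|a_t(x)\|_Q\,\mathbf M\vec f(x)+\mathbf M\vec f(x)\lesssim\mathbf M\vec f(x).\qquad∎$$

## 5. Proof of the theorem

We may assume that $\mathbf M\vec f\in L^p$. For $\rho>1$ put
$$U(x)=\Big(\int_{1/\rho}^\rho|\Theta_t\vec f(x)|^2\,\frac{dt}t\Big)^{1/2}.$$
By (4) and (5) we have $|\Theta_t\vec f|\lesssim\mathbf M\vec f$, so $U\in L^p$. Also, for $|x-x'|\le2t$,
$$|\Theta_t\vec f(x)-\Theta_t\vec f(x')|\lesssim\Big(\frac{|x-x'|}t\Big)^\delta\prod_iw_t*|f_i|(x)\lesssim\Big(\frac{|x-x'|}t\Big)^\delta\,\mathbf M\vec f(x).\tag{13}$$
By Hölder's inequality, the functions $w_t*|f_i|$ are bounded uniformly for $t\ge1/\rho$. The first inequality in (13) thus shows that $U$ is continuous.

For $\lambda>0$, the set $\{U>\lambda\}$ is therefore open and of finite measure. It is the disjoint union of the maximal dyadic cubes it contains. Let $Q$ be one of them. Its parent contains a point $x'$ with $U(x')\le\lambda$, and $|x-x'|\le2\ell(Q)$ for all $x\in Q$.

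Split the integral defining $U(x)$ at $t=\ell(Q)$, and use (13) for $t>\ell(Q)$. The triangle inequality in $L^2(dt/t)$ gives
$$U(x)\le\|\Theta_t\vec f(x)\|_Q+U(x')+C\,\mathbf M\vec f(x)\qquad(x\in Q).$$
By Lemma 2, we have $U\le\lambda+K\,\mathbf M\vec f$ on a subset of $Q$ of measure at least $\eta|Q|$. Here $K\lesssim1$ is independent of $\rho$, $\lambda$, $Q$ and $\vec f$. Summing over the cubes $Q$ yields
$$\big|\{U-K\,\mathbf M\vec f>\lambda\}\big|\le(1-\eta)\,\big|\{U>\lambda\}\big|.\tag{14}$$

Integrating (14) against $p\lambda^{p-1}d\lambda$, we get
$$\|(U-K\,\mathbf M\vec f)_+\|_p^p\le(1-\eta)\|U\|_p^p.$$
With $r=\min(1,p)$, the functional $\|\cdot\|_p^r$ is subadditive. Hence
$$\|U\|_p^r\le(1-\eta)^{r/p}\|U\|_p^r+K^r\|\mathbf M\vec f\|_p^r.$$
Since $\|U\|_p<\infty$, the first term on the right can be absorbed. Letting $\rho\to\infty$ proves (2) by monotone convergence. Hölder's inequality and the maximal theorem then give (3). ∎

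## 6. Two further consequences

**The weak endpoint.** The same hypotheses imply
$$\|S\vec f\|_{L^{1/m,\infty}}\lesssim\prod_i\|f_i\|_1.$$
To see this, normalise $\|f_i\|_1=1$. Since $\{\mathbf M\vec f>\lambda\}\subseteq\bigcup_i\{Mf_i>\lambda^{1/m}\}$, the maximal theorem gives $|\{\mathbf M\vec f>\lambda\}|\lesssim\lambda^{-1/m}$. Consequently
$$X=\sup_{\lambda>0}\lambda^{1/m}|\{U>\lambda\}|$$
is finite. The proof of (14) used $U\in L^p$ only to know that the sets $\{U>\lambda\}$ have finite measure, so (14) still holds. For $s>0$ it gives
$$|\{U>(1+s)\lambda\}|\le(1-\eta)|\{U>\lambda\}|+|\{K\,\mathbf M\vec f>s\lambda\}|.$$
Therefore $X\le(1+s)^{1/m}\big((1-\eta)X+Cs^{-1/m}\big)$. Choose $s$ with $(1+s)^{1/m}(1-\eta)<1$, absorb, and let $\rho\to\infty$.

**Weaker testing.** Hypothesis (H4) was used only through Chebyshev's inequality in Lemma 2. It can be replaced by the existence of one constant $\Lambda$ such that
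$$|\{x\in Q:\|\Theta_t\vec b_Q(x)\|_Q>\Lambda\}|\le\eta|Q|$$
for all dyadic $Q$, where $\eta=\frac15(2B^{1+1/q})^{-q'}$. The constants then depend also on $\Lambda$. In particular, the exponent $q$ in (H4) may be replaced by any positive exponent. For $m=1$, this independence of the two exponents was shown in [MMV].
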